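\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssA}{\mathsf{A}}
\newcommand{\ssB}{\mathsf{B}}
\newcommand{\ssC}{\mathsf{C}}
\newcommand{\ssD}{\mathsf{D}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tL}{\widetilde{\Lambda}}
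\newcommand{\F}[2]{F^{(#2)}_{#1}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Complementary sets, conjugate partitions,\\
and congruent blocks for Hermitian symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson and Hunziker found six infinite families of congruent blocks in
parabolic category $\cO$ in which corresponding highest weights are conjugate
partitions. We give a short proof of their theorem. After adding $\rho$, a
weight in any of the six families amounts to a division of a string of
consecutive numbers into two sets and a fixed middle segment. The conjugacy,
the equality of dimensions, and the Frobenius symbols can all be read from
this division, with no induction. As in the original proof, the homological
input is the Enright--Shelton equivalence.
\end{abstract}

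\maketitle
\tableofcontents

\section{Introduction}

\subsection{\!\!\!}\label{sub:first}
A \emph{string} is a finite set of the form $\{a,a+1,\ldots,b\}$. If a string
is divided into two sets $X$ and $Y$, then the pairs $(x,y)\in X\times Y$ with
$x<y$ form a Young diagram. For instance, dividing $\{-4,\ldots,4\}$ into
$X=\{3,-2,-4\}$ and $Y=\{4,2,1,0,-1,-3\}$ produces the diagram of $(6,5,1)$:
\[
\begin{array}{r|cccccc}
   & 4 & 2 & 1 & 0 & -1 & -3\\ \hline
-4 & \square&\square&\square&\square&\square&\square\\
-2 & \square&\square&\square&\square&\square&\\
 3 & \square&&&&&
\end{array}
\]
The rows record how far $X$ lies from the top of the string, and the columns
record how far $Y$ lies from the bottom.

In this paper we use this classical picture to prove the main theorem of
Erickson and Hunziker~\cite[Thm.~5.5]{EH}. That theorem concerns six families
of pairs of blocks $\cB_\la$, $\cB_{\la'}$ in parabolic category $\cO$. It
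asserts that the two blocks are \emph{congruent}: they have the same poset of
highest weights, the same Ext groups from parabolic Verma modules to simple
modules, and inducing modules of the same dimensions. It asserts further that
corresponding weights are, up to a twist and a dual, conjugate partitions.

\subsection{Congruence of blocks via strings}
The following example contains the idea of the proof.

\begin{ex}\label{ex:intro}
Take $\g=\ssD_6$ with $\la+\rho=(4,3,2,1,0,-1)$, and $\g'=\ssC_3$ with
$\la'+\rho'=(4,3,2)$. One passes from the first block to the second by
deleting the coordinates $1,0,-1$. A typical pair of weights is
\[
\mu+\rho=(3,\mathbf{1},\mathbf{0},\mathbf{-1},-2,-4),\qquad
\mu'+\rho'=(3,-2,-4).
\]
These are the sets $-Y$ and $X$ of Section~\ref{sub:first}. Accordingly,
$\la-\mu=(1,2,2,2,2,3)$ lists the columns of the diagram above, and
$\la'-\mu'=(1,5,6)$ lists its rows. In the Weyl dimension formula, the deleted
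coordinates contribute a factor $|x-1|\,|x|\,|x+1|$ for each $x\in X$, and
this factor does not depend on the sign of $x$. The ratio of the dimensions of
the $\gl_6$- and $\gl_3$-modules is therefore the same at $\mu$ as at $\la$,
where it is $1$. (Here both dimensions are $35$.)
\end{ex}

Proposition~\ref{prop:key} states these observations in general, and the main
result (Theorem~\ref{thm:main}) follows by writing down $\la+\rho$ and
$\la'+\rho'$. The first of the six families is the proposition itself, and the
other five are its symmetric case.

By comparison, the proof in~\cite{EH} develops a calculus of filled and
stacked diagrams for the dot action, computes the weights of the regular block
family by family, proves conjugacy by adding one box at a time, and finishes
with two identities derived from the hook--content formula.
Proposition~\ref{prop:key} replaces all four steps. Like~\cite{EH}, we quote
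the theorem of Enright and Shelton for the posets and the Ext groups. One
family needs a further passage from $\ssD_{n+1}$ to $\ssC_n$, which is stated
without proof in~\cite{EH}; we include the standard argument as
Lemma~\ref{lemma:zero}. No result proved in~\cite{EH} is used.

\subsection{Related work}
Congruence of blocks was defined by Armour, who also noticed the conjugate
partitions; see \cite[\S1.4 and Def.~5.1]{EH}. Lemma~\ref{lemma:complement} is
a form of \cite[Ch.~I, (1.7)]{Macdonald}. Ayyer and Kumari~\cite[\S3.1]{AK}
used it to characterize the partitions $(\al\mid\al+m)$ by a symmetry of their
beta-sets, which is essentially the condition $T=-S$ below. The constancy of
the ratio of dimensions along a resolution goes back to Enright and
Willenbring~\cite{EW}, and the acknowledgments of~\cite{EH} mention an earlier
proof of the dimension identities by Weyl's formula. Kumari~\cite{Kumari}
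reproved those identities bijectively, without treating the blocks. Conjugate
partitions also relate parabolic categories in the theory of super
duality~\cite{CLW}, which we do not need. Our contribution is the observation
that, in all six families, Enright--Shelton reduction is complementation
inside a string.

\section{Conjugate partitions and dimension identities}

\subsection{Partitions and strings}
We write $\pi^t$ for the conjugate of a partition $\pi$; primes are reserved
for the smaller of our two Lie algebras. The \emph{rank} $r$ of $\pi$ is the
number of indices $i$ with $\pi_i\ge i$. Its \emph{arms} are $\al_i=\pi_i-i$
for $i\le r$, its \emph{legs} $\be_i$ are the arms of $\pi^t$, and its
Frobenius symbol is $(\al\mid\be)$. Adding $m$ to every entry of $\al$ gives
$\al+m$. The set $\Par(p\times q)$ consists of the partitions with at most $p$
rows and $q$ columns, that is, with all $\al_i<q$ and all $\be_i<p$.

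For a tuple $v=(v_1,\ldots,v_n)$, put $v^*=(-v_n,\ldots,-v_1)$.
\emph{We identify a finite set of numbers with the tuple of its elements in
decreasing order.} Thus $X^*$ is the set $-X$ of negatives, and $X-J$ always
denotes a difference of tuples. Let $\Delta(X)$ be the product of $x-y$ over
all pairs $x>y$ in $X$, and let $\F{v}{n}$ be the simple $\gl_n$-module with
highest weight $v$. If $J$ is a string of $n$ numbers and
$X-J\in\mathbb{Z}^n$, then Weyl's dimension formula reads
\begin{equation}\label{Weyl}
\dim\F{X-J}{n}=\dim\F{(X-J)^*}{n}=\Delta(X)/\Delta(J).
\end{equation}

\begin{lemma}\label{lemma:complement}
Let $I=X\sqcup Y$ be a string. Let $I^+$ consist of its $|X|$ largest
elements, and $I^-$ of its $|Y|$ smallest. Then $(X-I^+)^*$ and $Y-I^-$ are
conjugate partitions.
\end{lemma}

\begin{proof}
List $X$ as $x_1<x_2<\cdots$ and $Y$ as $y_1>y_2>\cdots$. Then
$\{(i,j): x_i<y_j\}$ is a Young diagram. The $j$th coordinate of $Y-I^-$ is
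$(y_j-\min I)-(|Y|-j)$. This counts the elements of $I$ below $y_j$ that are
not in $Y$, so it is the length of column $j$. Likewise the $i$th coordinate
of $(X-I^+)^*$ is $(\max I-x_i)-(|X|-i)$, the length of row $i$.
\end{proof}

\subsection{Deleting a middle segment}\label{sub:middle}
Let $p,q\ge1$ and $m\ge0$. Cut a string $I$ of $p+m+q$ numbers into its $p$
largest elements $A$, its $m$ middle elements $Z$, and its $q$ smallest
elements $B$. A \emph{splitting} is a decomposition $A\cup B=S\sqcup T$ with
$|S|=p$ and $|T|=q$. To a splitting we attach four tuples:
\begin{equation}\label{four}
\begin{aligned}
\sigma&=\big((S\cup Z)-(A\cup Z)\big)^*, &\qquad
\tau&=(T\cup Z)-(B\cup Z),\\
\sigma'&=(S-A)^*, & \tau'&=T-B.
\end{aligned}
\end{equation}
The sets $S\cap B$ and $T\cap A$ have the same size $r$, and they determine
the splitting. Write
\[
S\cap B=\{\max B-\al_i\}_{i=1}^r,\qquad T\cap A=\{\min A+\be_i\}_{i=1}^r,
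\]
with $\al$ and $\be$ decreasing. Then $(S,T)\mapsto(\al\mid\be)$ is a
bijection from the splittings onto $\Par(p\times q)$.

\begin{prop}\label{prop:key}
For every splitting, the tuples~\eqref{four} are partitions, and:
\begin{enumerate}
\item[(a)] $\sigma'=\tau^t$ and $\tau'=\sigma^t$;
\item[(b)] $\dim\F{\sigma}{p+m}\,\dim\F{\tau}{q+m}
            =\dim\F{\sigma'}{p}\,\dim\F{\tau'}{q}$;
\item[(c)] $\sigma'=(\al+m\mid\be)$ and $\tau'=(\be+m\mid\al)$.
\end{enumerate}
In the \emph{symmetric case}, where $I=-I$, $p=q=n$, and $T=-S$, we have
\begin{equation}\label{symmetric}
\sigma'=\sigma^t=(\al+m\mid\al)\qquad\text{and}\qquad
\dim\F{\sigma}{n+m}=\dim\F{\sigma'}{n}.
\end{equation}
\end{prop}

\begin{proof}
(a) Apply Lemma~\ref{lemma:complement} to $I=S\sqcup(T\cup Z)$ and to
$I=(S\cup Z)\sqcup T$.

(b) For $X\subseteq A\cup B$, put $f(X)=\prod_{x\in X,\,z\in Z}|x-z|$, so that
$\Delta(X\cup Z)=\Delta(X)\Delta(Z)f(X)$. By~\eqref{Weyl}, the left side
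of~(b) divided by the right side is
\[
\frac{f(S)}{f(A)}\cdot\frac{f(T)}{f(B)}=\frac{f(S\cup T)}{f(A\cup B)}=1.
\]

(c) Put $b=\max B$. List $S$ as $s_1<s_2<\cdots$ and $S\cup Z$ as
$u_1<u_2<\cdots$. By~\eqref{four},
\[
\sigma'_i-i=b+m-s_i,\qquad \sigma_i-i=b-u_i.
\]
For $i>r$ these numbers are negative, and for $i\le r$ we have
$s_i=u_i=b-\al_i$. Hence $\sigma'$ has arms $\al+m$, and $\sigma$ has arms
$\al$. The same computation for the splitting $(-T,-S)$ in $-I$ shows that
$\tau'$ has arms $\be+m$, and $\tau$ has arms $\be$. The legs are now given
by~(a).

In the symmetric case $B=-A$ and $Z=-Z$, so $\tau=\sigma$, $\tau'=\sigma'$,
and $\be=\al$. Thus \eqref{symmetric} follows from (a), (c), and the square
root of~(b).
\end{proof}

\section{Congruence of blocks}

\subsection{Hermitian symmetric pairs and their blocks}
We consider the pairs $(\g,\fk)$ below, with weights written in the usual
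$\ep$-coordinates (modulo constant tuples in type $\ssA$). Exponents denote
repeated coordinates.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
\g&\fk&\rho&\text{fundamental weights needed}\\ \hline
\ssA_{P+Q-1}&\mathfrak{s}(\gl_P\oplus\gl_Q)&
 (P+Q-1,\ldots,Q;\,Q-1,\ldots,0)&\omega_P=(1^P;0^Q)\\ \hline
\ssC_N&\gl_N&(N,\ldots,1)&\omega_N=(1^N)\\ \hline
\ssD_N&\gl_N&(N-1,\ldots,0)&
 \omega_N=\tfrac12(1^N),\ \ \omega_{N-1}=\omega_N-\ep_N\\ \hline
\end{array}
\]
Let $\fq$ be the standard parabolic subalgebra with Levi factor $\fk$, and
$\cO=\cO(\g,\fk)$ the associated parabolic category. A $\fk$-dominant,
$\fk$-integral weight $\mu$ determines a simple $\fk$-module $F_\mu$, a
parabolic Verma module $N_\mu=U(\g)\otimes_{U(\fq)}F_\mu$, and its simple
quotient $L_\mu$. Let $\cB_\la$ be the block of $L_\la$, and let
$\Lambda(\cB_\la)$ be the set of $\mu$ with $L_\mu$ in $\cB_\la$. This set
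carries the Bruhat order (see Remark~\ref{rem:order}), generated on weights by
the relations $s_\gamma(\mu+\rho)-\rho<\mu$ for positive roots $\gamma$ with
$\langle\mu+\rho,\gamma^\vee\rangle\in\mathbb{Z}_{>0}$. If $\la+\rho$ is
regular and integral, then $\Lambda(\cB_\la)$ consists of all $\fk$-dominant
$\mu$ with $\mu+\rho$ in the Weyl group orbit of $\la+\rho$.

\begin{dfn}[Armour; see {\cite[Def.~5.1]{EH}}]\label{def:congruent}
Blocks $\cB$ of $\cO$ and $\cB'$ of $\cO'=\cO(\g',\fk')$ are \emph{congruent}
if there is a map $\mu\mapsto\mu'$ from $\Lambda(\cB)$ to $\Lambda(\cB')$ such
that
\begin{enumerate}
\item it is an isomorphism of posets;
\item $\Ext^i_{\cO}(N_\mu,L_\nu)\cong\Ext^i_{\cO'}(N_{\mu'},L_{\nu'})$
      whenever $\mu<\nu$ and $i\ge0$;
\item $\dim F_\mu=\dim F_{\mu'}$ for every $\mu$.
\end{enumerate}
\end{dfn}

\subsection{Enright--Shelton reduction}
Suppose that the coordinates of $\la+\rho$ all lie in $\mathbb{Z}$, or (in
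types $\ssC$ and $\ssD$) all lie in $\frac12+\mathbb{Z}$. If they are integers
and $\g=\ssC_N$, suppose that one of them is $0$. For
$\mu\in\Lambda(\cB_\la)$, form $(\mu+\rho)^\flat$ by deleting from $\mu+\rho$
\begin{itemize}
\item in type $\ssA$, both copies of each value found on both sides of the
      semicolon;
\item in type $\ssD$, each pair of opposite nonzero coordinates;
\item in type $\ssC$, each such pair, and the coordinate $0$ if present.
\end{itemize}
The deleted values depend only on the infinitesimal character, and hence not
on $\mu$. Suppose that a coordinate survives on each side of the semicolon in
type $\ssA$, and that at least two survive otherwise. Let
$(\g^\flat,\fk^\flat)$ be the pair whose weights have the surviving format,
taken of type $\ssA$ if $\g$ is of type $\ssA$, and of type $\ssD$ otherwise.

\begin{theorem}[Enright--Shelton \cite{ES87,ES89}; see also
{\cite[\S7.3]{BH}}]\label{thm:ES}
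Under these assumptions, $\mu\mapsto(\mu+\rho)^\flat-\rho^\flat$ maps
$\Lambda(\cB_\la)$ onto the poset of a regular integral block of
$\cO(\g^\flat,\fk^\flat)$, and satisfies (1) and (2) of
Definition~\ref{def:congruent}.
\end{theorem}

(For $\ssC_N$ with coordinates in $\frac12+\mathbb{Z}$, the integral root
system is $\ssD_N$, and the statement is the one for $\ssD_N$ transported by
Soergel's equivalence~\cite[Thm.~11]{Soergel}.)

In one family we must also delete a zero in type $\ssD$. This rests on a
well-known isomorphism of orthogonal Grassmannians; compare
\cite[\S9.7]{EhrigStroppel}.

\begin{lemma}\label{lemma:zero}
Let $A$ be a set of $n$ positive integers, and let $S$ range over the $2^n$
sets obtained from $A$ by changing signs. The rule $S\cup\{0\}\mapsto S$ on
$\rho$-shifted weights defines a map from the poset of a regular block for
$\ssD_{n+1}$ to that of a regular block for $\ssC_n$, satisfying (1) and (2).
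\end{lemma}

\begin{proof}
The weights of a regular integral block label the Schubert cells in the flag
variety of $(\g,\fq)$, and their order is the closure order. The dimensions of
the groups $\Ext^i(N_\mu,L_\nu)$ are the coefficients of parabolic
Kazhdan--Lusztig polynomials, which record the local intersection cohomology
of the Schubert varieties (\cite{CC,Deodhar}; see \cite[\S\S3.4--3.5]{BH}).
Orders, lengths, and polynomials depend only on the Coxeter data, so we may
replace $\ssC_n$ by $\ssB_n$, keeping the labels $S$.

Let $V$ be a quadratic space with hyperbolic basis $e_{\pm a}$ ($a\in A$),
$v_\pm$, and let $V'=(v_+-v_-)^\perp$. The two flag varieties are one family
of maximal isotropic subspaces of $V$, and the set of all maximal isotropic
subspaces of $V'$. The map $U\mapsto U\cap V'$ is an $\SO(V')$-equivariant
isomorphism between them. The flag spanned by the vectors $e_{-a}$, with $a$
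decreasing, is stabilized by nested Borel subgroups of $\SO(V')$ and $\SO(V)$.
Each has $2^n$ orbits, so the cells coincide. Their labels agree too: on either
side, $S$ labels the cell through the unique point that contains $e_s$ for all
$s\in S$.
\end{proof}

\subsection{Main result: the six families}
The families of~\cite{EH} are listed in Table~\ref{table:families}.

\begin{table}[ht]
\centering
$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c||c||c|c|c|}\hline
\text{Type}&\g&\la&m&\g'&\la'&\text{rank }r\\ \hline
\text{I}&\ssA_{P+Q-1}&-k\omega_P&k&\ssA_{p+q-1}&k\omega'_p&\text{any}\\ \hline
\text{II}&\ssD_N&-2k\omega_N&2k+1&\ssC_n&k\omega'_n&\text{any}\\ \hline
\text{IIIa}&\ssC_N&-\frac k2\omega_N&k-1&\ssD_n&k\omega'_n&\text{even}\\ \hline
\text{IIIb}&\ssC_N&-\frac k2\omega_N+\omega_k^*&k-1&\ssD_n&
  k\omega'_{n-1}&\text{odd}\\ \hline
\text{IIIc}&\ssD_N&-(2k-1)\omega_N&2k&\ssD_n&
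  (2k+1)\omega'_n&\text{even}\\ \hline
\text{IIId}&\ssD_N&-(2k-1)\omega_N+\omega^*_{2k+1}&2k&\ssD_n&
  (2k+1)\omega'_{n-1}&\text{odd}\\ \hline
\end{array}$
\medskip
\caption{Here $(p,q,n)=(P-m,Q-m,N-m)$ and $\omega_j^*=(0^{N-j},(-1)^j)$. The
integer $k\ge1$ is less than $\min\{P,Q\}$, $N$, or $\lfloor N/2\rfloor$,
according as $\g$ has type $\ssA$, $\ssC$, or $\ssD$. In Type II we also
allow $k=0$.}
\label{table:families}
\end{table}

Put $(\xi,\xi')=(\la,\la')$, except that in Types IIIb and IIId we take
$(\xi,\xi')$ to be the pair $(\la,\la')$ of Types IIIa and IIIc, respectively.
As in \cite[\S5.4]{EH}, the \emph{twisted posets} are the translates
\[
\tL(\cB_\la)=\{\mu-\xi:\mu\in\Lambda(\cB_\la)\},\qquad
\tL(\cB_{\la'})=\{\mu'-\xi':\mu'\in\Lambda(\cB_{\la'})\}.
\]
Since $F_\xi$ and $F_{\xi'}$ are one-dimensional, twisting does not affect
dimensions. In Type I a twisted weight involves two partitions, say
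$\pi^*=(\sigma^*;\tau)$ and $\pi'^*=(\sigma'^*;\tau')$. There $\pi$ and $\pi'$
are called conjugate if $\sigma'=\tau^t$ and $\tau'=\sigma^t$; this is the
reflection of ``butterfly'' diagrams in \cite[Rem.~5.6]{EH}.

\begin{theorem}[{\cite[Thm.~5.5 and Table 2]{EH}}]\label{thm:main}
In each family of Table~\ref{table:families}, the blocks $\cB_\la$ and
$\cB_{\la'}$ are congruent. The induced isomorphism
$\tL(\cB_\la)\to\tL(\cB_{\la'})$ has the form $\pi^*\mapsto\pi'^*$ with $\pi$
and $\pi'$ conjugate. Explicitly, $\tL(\cB_{\la'})$ consists of the
weights\footnote{In the last entry of \cite[Table 2]{EH}, the arms and legs
are interchanged by a misprint.}
\[
\begin{array}{lll}
\text{Type I:}&\big((\al+m\mid\be)^*;\,(\be+m\mid\al)\big),&
 (\al\mid\be)\in\Par(p\times q),\\[1ex]
\text{other types:}&(\al+m\mid\al)^*,&
 n>\al_1>\cdots>\al_r\ge0,\ \text{with $r$ as in Table~\ref{table:families}}.
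\end{array}
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sub:middle}.

\medskip
\textbf{Type I.}
Take $I=\{0,\ldots,p+m+q-1\}$. Since $m=k$, we have
\[
\la+\rho=(A\cup Z;\,B\cup Z),\qquad \la'+\rho'=(A;B).
\]
The reduction deletes both copies of $Z$, and the Weyl group of $\g'$ permutes
coordinates. By Theorem~\ref{thm:ES}, conditions (1) and (2) hold for the
correspondence
\[
\mu+\rho=(S\cup Z;\,T\cup Z)\ \longmapsto\ \mu'+\rho'=(S;T),
\]
where $(S,T)$ ranges over all splittings. By~\eqref{four}, the twisted weights
are $\mu-\xi=(\sigma^*;\tau)$ and $\mu'-\xi'=(\sigma'^*;\tau')$. Parts (a),
(b), and (c) of Proposition~\ref{prop:key} now give the conjugacy,
condition~(3), and the list of weights.

\medskip
\textbf{Types II and IIIabcd.}
Take $p=q=n$, and let $I$ be the string of $2n+m$ numbers centered at $0$. Put
$c=\min A=(m+1)/2$, so that $\min(A\cup Z)=1-c$. The tuples $\xi+\rho$ and
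$\xi'+\rho'$ are strings of lengths $n+m$ and $n$. Their last coordinates are
\[
-k,\ \ k+1\quad\text{(II)};\qquad
1-\tfrac k2,\ \ \tfrac k2\quad\text{(IIIab)};\qquad
\tfrac12-k,\ \ k+\tfrac12\quad\text{(IIIcd)}.
\]
In every case these are $1-c$ and $c$, so $\xi+\rho=A\cup Z$ and
$\xi'+\rho'=A$. In Types IIIb and IIId we have $\la=\xi+\omega^*_{m+1}$ and
$\la'=\xi'-(m+1)\ep_n$, so $\la+\rho$ and $\la'+\rho'$ are obtained from these
two sets by replacing $c$ with $-c$.

Thus the reduction of Theorem~\ref{thm:ES}, followed in Type II by that of
Lemma~\ref{lemma:zero}, deletes exactly $Z$ and carries $\la$ to $\la'$.
Conditions (1) and (2) therefore hold for the correspondence
\[
\mu+\rho=S\cup Z\ \longmapsto\ \mu'+\rho'=S.
\]
Here $S$ ranges over the sets obtained from $A$ by changing $r$ signs, with
$r$ as in Table~\ref{table:families}, because the Weyl group of $\ssC_n$
changes any number of signs and that of $\ssD_n$ an even number. Each $(S,-S)$
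is a symmetric splitting with $|S\cap B|=r$, and its twisted weights are
$\mu-\xi=\sigma^*$ and $\mu'-\xi'=\sigma'^*$. Now \eqref{symmetric} gives the
conjugacy, condition~(3), and the list of weights.
\end{proof}

\begin{rem}\label{rem:order}
In~\cite{EH} the order on $\Lambda(\cB)$ is called the usual one, and on
regular blocks it is identified with the Bruhat order on coset
representatives. It should not be read as the order in which $\mu\le\nu$
whenever $\nu-\mu$ is a sum of positive roots, since the reduction does not
preserve that order. For example, in Type II with $N=5$ and $k=0$, the sets
$S=(4,3,-1,-2)$ and $S=(3,2,1,-4)$ differ by $(1,1,-2,2)$, a sum of positive
roots of $\ssC_4$. After inserting $0$ they differ by $(1,1,-1,-1,2)$, which
pairs negatively with the fundamental weight $\omega_4$ of $\ssD_5$.
\end{rem}

\section{An open problem}

The factorization in the proof of Proposition~\ref{prop:key}(b) does not
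require $Z$ to be a string. Whenever $\mu+\rho=S\sqcup Z$ and $\mu'+\rho'=S$,
with $|S|=n$ and $|Z|=m$, it gives
\begin{equation}\label{ratio}
\frac{\dim F_\mu}{\dim F_{\mu'}}
=\frac{\Delta(Z)\prod_{s\in S,\,z\in Z}|s-z|}{n!\,(n+1)!\cdots(n+m-1)!}.
\end{equation}
If $Z=-Z$, this ratio is unchanged by sign changes in $S$. In types $\ssC$ and
$\ssD$, the reduction is therefore a congruence exactly when the single
number~\eqref{ratio} equals $1$. The sporadic example in \cite[\S7]{EH} has
$S=\{4,3,1,0\}$ and $Z=\{2,-2\}$, and it comes down to the equality
$4\cdot(12\cdot5\cdot3\cdot4)=4!\,5!$. The following is thus a concrete case
of the classification asked for in \cite[Problem 2]{EH}.

\begin{prob}
Find all pairs $(S,Z)$ arising from Enright--Shelton reduction in types $\ssC$
and $\ssD$ for which the ratio~\eqref{ratio} equals $1$.
\end{prob}

\end{document}
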